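\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tpn}[1]{\mathbb{R}^{#1}/\mathbf{1}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Imax}{I_{\max}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title{Tropical linear spaces and tropical convexity without balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

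\begin{document}

\begin{abstract}
Hampe proved that a tropically convex tropical variety is supported on a tropical linear space. We show that no polyhedral structure, purity or weights are needed: A nonempty closed set is a tropical linear space if and only if it is tropically convex and the convex hull of each of its tangent cones is a vector space. It suffices to check this locally, on a connected dense open subset whose complement has codimension greater than two. Codimension two does not suffice. We also prove that the tropical convex hull of a connected tropical variety of dimension $d$ and degree $\delta$ has dimension at most $d\delta$. It has dimension $d$ only if the support is a tropical linear space, and all values from $d+1$ to $d\delta$ occur for irreducible varieties.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear spaces are the polyhedral complexes $B(M,w)$ attached to the valuated matroids of Dress and Wenzel \cite{DW}. They are tropically convex in the sense of Develin and Sturmfels \cite{DS}, but most tropically convex sets are not of this form. What singles them out?

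One kind of answer is axiomatic. Murota and Tamura \cite{MT} use an elimination axiom, and Hirai \cite{Hir} describes integer-valued valuated matroids by semimodular lattices. The geometric answers start from a tropical variety, that is, a finite, pure, rational polyhedral complex with positive weights satisfying the balancing condition. Fink \cite{Fin} showed that tropical linear spaces are the tropical varieties of degree one. Hampe \cite[Theorem 1.1]{Ham} proved that \emph{the support of a tropical variety is tropically convex if and only if it is a tropical linear space}. For a connected variety, he also showed that it is enough to have tropical convexity near every point \cite[Theorem 1.2]{Ham}.

The classical counterpart of this theorem needs much less: A nonempty closed convex set is an affine space as soon as its relative boundary is empty. To transfer this statement, we need a notion of boundary for sets that are not classically convex. The \emph{tangent cone} $T_xX$ of a set $X$ at $x\in X$ consists of all limits of sequences $t_k(x_k-x)$ with $t_k>0$, $x_k\in X$ and $x_k\to x$. We call $x$ a \emph{border point} of $X$ if some linear form is nonnegative on $T_xX$ without being identically zero on it. Equivalently, the convex hull of $T_xX$ is not a vector space. The border points of a closed convex set form its relative boundary. For polyhedral sets, the absence of border points is the \emph{total concavity} of Bieri and Groves \cite{BG}. Every tropical variety has this property. Our main result says that nothing else in the definition of a tropical variety matters, and that even convexity need not be assumed everywhere.

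\begin{theorem}\label{main}
For a nonempty closed set $X\subseteq\tpn{n}$ the following are equivalent:
\begin{enumerate}
\item $X=B(M,w)$ for a valuated matroid $(M,w)$ on $[n]$.
\item $X$ is tropically convex and has no border points.
\item There is a closed set $Z\subseteq X$ with the following properties:
\begin{itemize}
\item $X\setminus Z$ is connected and dense in $X$.
\item $X$ is locally tropically convex at all points of $X\setminus Z$, and none of them is a border point.
\item $Z$ has $(d-2)$-dimensional Hausdorff measure zero, where $d=\dim(X\setminus Z)$. For $d\le2$ this is to mean $Z=\emptyset$.
\end{itemize}
\end{enumerate}
For every $d\geq2$, the equivalence fails if $Z$ is allowed to be a vector space of dimension $d-2$, even when $X$ is the support of a tropical variety.
\end{theorem}

Section \ref{sec_prelim} fixes notation and collects the known facts we use. In Section \ref{sec_border} we show that a closed tropically convex set without border points looks locally like a Bergman fan. Section \ref{sec_global} proves Theorem \ref{main}. A monodromy argument yields global convexity. We then construct a finite balanced polyhedral structure, at which point Hampe's theorem applies. In Section \ref{sec_hull} we keep the tropical variety and drop convexity instead. We determine how large the tropical convex hull can be:

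\begin{theorem}\label{hull}
Let $X$ be a tropical variety in $\tpn{n}$ of dimension $d$ and degree $\delta$ whose support has $c$ connected components. Then
$$d\le\dim\tconv\abs{X}\le d\delta+c-1.$$
Equality holds on the left if and only if $\abs{X}$ is a tropical linear space. For $d\geq1$, $\delta\geq2$ and varying $n$, the values of $\dim\tconv\abs{X}$ on irreducible tropical varieties are exactly $d+1,\dots,d\delta$.
\end{theorem}

Thus Hampe's conclusion already holds if taking the tropical convex hull does not raise the dimension. For fan curves, the upper bound is due to Hill, Lamboglia and Pasley Simon \cite{HLP}. They proposed it as an analogue of the fact that an irreducible projective variety spans a space of dimension at most $d+\delta-1$ (see \cite{EH}). By Theorem \ref{hull}, this classical bound holds for all connected tropical curves, but fails for irreducible tropical varieties whenever $d,\delta\geq2$.

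\section{Preliminaries}\label{sec_prelim}

\begin{convention}
We write $\oplus=\max$ and $\odot=+$, and identify subsets of $\tpn{n}$ with their preimages in $\R^n$. The componentwise order, the maximum norm $\norm{\cdot}$ and neighborhoods refer to $\R^n$. Dimension means Hausdorff dimension. Both it and Hausdorff measure are taken in $\tpn{n}$. For $I\subseteq[n]$ we put $e_I=\sum_{i\in I}e_i$ and denote the projection to $\R^I$ by $\pi_I$. The set of indices at which a vector $x$ is maximal is $\Imax(x)$. An equality or inclusion of sets holds \emph{near $x$} if it holds after intersecting with some neighborhood of $x$.
\end{convention}

\subsection{Tropical convexity}

A set $S\subseteq\tpn{n}$ is \emph{tropically convex} if it is closed under $\oplus$. Such a set is connected. The \emph{tropical convex hull} $\tconv S$ of any set $S\subseteq\tpn{n}$ consists of the finite tropical sums of its elements. We say that $X$ is \emph{locally tropically convex} at $x$ if its intersection with some \emph{tropical ball}
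$$\{y;\ \max_i(y_i-x_i)-\min_i(y_i-x_i)\le\epsilon\},\qquad\epsilon>0,$$
is tropically convex. A \emph{tropical hyperplane} with support $C$, where $\abs{C}\geq2$, is a set
$$\{x;\ \max_{i\in C}(x_i+a_i)\text{ is attained at least twice}\},\qquad a\in\R^C.$$
For $a=0$ we denote it by $H_C$. Every tropical hyperplane through $0$ agrees near $0$ with some $H_C$. Tropical balls and hyperplanes are tropically convex.

For finite sets, the next lemma belongs to the theory of tropical rank \cite{DSS}. We need it for arbitrary sets and give a direct proof.

\begin{lemma}\label{rank}
Let $S\subseteq\tpn{n}$ and $I\subseteq[n]$ be nonempty. The following are equivalent:
\begin{enumerate}
\item $\pi_I(\tconv S)$ has an interior point.
\item There are $q\in\R^I$ and $p^i\in\pi_I(S)$ with $\Imax(p^i-q)=\{i\}$ for all $i\in I$.
\item $\pi_I(S)$ lies in no tropical hyperplane.
\end{enumerate}
If $m$ is the largest size of such a set $I$, then $\dim\tconv S=m-1$.
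\end{lemma}

\begin{proof}
Tropical hyperplanes are tropically convex and have empty interior, so (1) implies (3). Condition (2) is open in $q$ and gives $q=\bigoplus_i(q_i-p^i_i)\odot p^i$, so it implies (1). Now assume (3). Let $U_i$ be the set of points $y$ in the standard simplex of $\R^I$ for which some $p\in\pi_I(S)$ satisfies $y_i\exp(p_i)>y_k\exp(p_k)$ for all $k\neq i$. The sets $U_i$ are open and cover the simplex by (3), and $U_i$ misses the face $y_i=0$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point $y$. Then $q_i=-\log y_i$ satisfies (2).

By (1), $\dim\tconv S\geq m-1$. For each set $J$ of size $m+1$, fix a tropical hyperplane containing $\pi_J(\tconv S)$. Every point of $\tconv S$ then satisfies, for every $J$, one of finitely many equations $x_i-x_j=\text{const}$ with $i\neq j$ in $J$. A graph on $[n]$ with an edge inside every such $J$ has at most $m$ components. So $\tconv S$ is covered by finitely many affine spaces of dimension at most $m-1$.
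\end{proof}

If $S$ is tropically convex, $x,y\in S$ and $\lambda=\max_i(y_i-x_i)$, then for small $\epsilon>0$
\begin{equation}\label{step}
x+\epsilon e_{\Imax(y-x)}=x\oplus((\epsilon-\lambda)\odot y)\in S.
\end{equation}
The map $\rho_S$ below is the usual projection onto a tropically convex set \cite{CGQ,DS}.

\begin{lemma}\label{basic}
Let $S$ be nonempty, closed and tropically convex.
\begin{enumerate}
\item The intersection of $S$ with a line parallel to some $e_j$ is an interval.
\item For $q\in\R^n$, the set $\{y\in S;\ y\le q\}$ has a greatest element $\rho_S(q)$. The map $\rho_S$ is monotone and $1$-Lipschitz. If an element $x$ of this set satisfies $y\le x$ for all its elements $y$ near $x$, then $x=\rho_S(q)$.
\item If the fibers of $\pi_I\colon S\to\pi_I(S)$ are bounded above, the fiber over $u$ has a greatest element $\tp(u)$. The map $\tp$ is $1$-Lipschitz and $\pi_I(S)$ is closed.
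\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le s\le t$ we have $x+se_j=x\oplus((s-t)\odot(x+te_j))$, which gives (1). The greatest elements in (2) and (3) exist because the sets in question are nonempty, closed, bounded above and closed under $\oplus$.

The map $\rho_S$ is monotone and commutes with adding constants, so it is $1$-Lipschitz. If $x\in S$, $x\le q$ and $x\neq y:=\rho_S(q)$, then the points \eqref{step} are at most $q$, but not at most $x$. This proves (2).

For (3), the point $\tp(u)\oplus((-\norm{u-u'})\odot\tp(u'))$ lies over $u$. Hence no entry of $\tp(u')-\tp(u)$ exceeds $\norm{u-u'}$. So $\tp$ is $1$-Lipschitz, and convergent sequences in $\pi_I(S)$ lift to convergent sequences in $S$.
\end{proof}

\subsection{Tropical varieties}

We refer to \cite{AR} and \cite[Section 3.6]{MS} for the following. A \emph{cycle} is a finite, pure, rational polyhedral complex with balanced integer weights, considered up to refinement and cells of weight zero. A \emph{tropical variety} is a nonzero cycle $X$ with positive weights, and $\abs{X}$ is its support. It is \emph{irreducible} if every tropical variety of the same dimension supported in $\abs{X}$ is an integer multiple of $X$. In that case $\abs{X}$ is connected. The tangent cone $T_p\abs{X}$ is the support of a tropical variety $\Star_X(p)$. Cycles can be pushed forward along integral linear maps, and a $d$-dimensional cycle in $\R^d$ has constant weight.

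Let $\Lambda_k=\{x;\ \abs{\Imax(x)}\geq k+1\}$ be the standard tropical linear space of codimension $k$. Let $X$ be a tropical variety of dimension $d$ and let $q$ be generic. Then $\abs{X}\cap(q+\Lambda_k)$ is empty for $k>d$. For $k\le d$ it is the support of the stable intersection, which has dimension $d-k$ and positive weights. For $k=d$, the sum of these weights is the \emph{degree} of $X$. The degree extends additively to cycles.

\begin{lemma}\label{balanced}
Let $X$ be a tropical variety. A rational linear form that is not constant on some maximal cell maps $\abs{X}$ onto $\R$. Moreover, $\abs{X}$ has no border points.
\end{lemma}

\begin{proof}
Complete a multiple of the form to an integral linear map to $\R^{\dim X}$ that is injective on this cell. The push-forward of $X$ is nonzero, so the map is surjective on $\abs{X}$. The forms that are nonnegative on $\Star_X(p)$ make up a rational polyhedral cone. By the first statement, its rational generators vanish on $\Star_X(p)$.
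\end{proof}

\subsection{Tropical linear spaces}

All matroids are loopfree. The tropical linear space $B(M,w)$ is an intersection of tropical hyperplanes, one with support $C$ for each circuit $C$ of $M$. In particular, it is tropically convex. With all weights equal to one, it is a tropical variety of dimension $\operatorname{rank}(M)-1$ and degree one \cite[Section 4.4]{MS}. For each basis $B$ of $M$, the map $\pi_B$ sends it onto $\R^B$ \cite{Rin}.

The trivial valuation gives the \emph{Bergman fan} $B(M)=\bigcap_CH_C$. For a basis $B$ and $j\notin B$, let $C(B,j)$ be the fundamental circuit. Define a section $s_B\colon\R^B\to\R^n$ of $\pi_B$ by
\begin{equation}\label{section}
s_B(u)_j=\max\{u_b;\ b\in C(B,j)-j\}\qquad(j\notin B).
\end{equation}
Then $B(M)$ is the union of the sets $s_B(\R^B)$ over all bases \cite{Rin}. Taking $u=te_b$ shows that $te_D\in B(M)$ for every cocircuit $D$ and all $t\geq0$.

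\section{Tropically convex sets without border}\label{sec_border}

We begin with a criterion that recognizes Bergman fans by their coordinate projections. It assumes neither convexity nor a polyhedral structure.

\begin{defn}
Let $Y\subseteq\tpn{n}$ be closed with $0\in Y$. A nonempty set $I\subseteq[n]$ is \emph{free} if $\pi_I(Y\cap U)$ is a neighborhood of $0$ for every neighborhood $U$ of $0$. It is \emph{bound} if $Y\subseteq H_C$ near $0$ for some $C\subseteq I$.
\end{defn}

If $I$ is bound, then $\pi_I(Y\cap U)$ has empty interior for small $U$. In particular, $I$ is not free.

\begin{prop}\label{recognition}
Let $Y\subseteq\tpn{n}$ be closed with $0\in Y$, and let $r\geq1$. Assume:
\begin{enumerate}
\item Some set of size $r$ is free, and every set of size $r+1$ is bound.
\item If $\abs{B}=r$ and $\pi_B(Y\cap U)$ has an interior point for every neighborhood $U$ of $0$, then $B$ is free.
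\end{enumerate}
Then $Y=B(M)$ near $0$ for a matroid $M$ of rank $r$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the family of free sets of size $r$. For $B\in\mathcal B$ and $j\notin B$, choose $C(B,j)\subseteq B+j$ with $Y\subseteq H_{C(B,j)}$ near $0$. This set contains $j$, as $B$ is not bound. So all $y\in Y$ near $0$ satisfy
\begin{equation}\label{ineq}
y_j\le\max\{y_b;\ b\in C(B,j)-j\},
\end{equation}
with equality if the entries of $\pi_B(y)$ are distinct. Define $s_B$ by \eqref{section}. Since $B$ is free, a small $u\in\R^B$ with distinct entries has a preimage in $Y$ close to $0$, and this must be $s_B(u)$. As $Y$ is closed, $s_B(\R^B)\subseteq Y$ near $0$.

Fix $b\in B$ and put $D=\{b\}\cup\{j\notin B;\ b\in C(B,j)\}$. Then $te_D=s_B(te_b)\in Y$ for small $t>0$. Every $B'\in\mathcal B$ meets $D$, since otherwise \eqref{ineq} for $B'$ and $b$ would give $t\le0$. In particular, if $j\notin B$ and $B-b+j\in\mathcal B$, then $j\in D$. Conversely, let $j\in D-b$. On the open cone $\{u;\ \Imax(u)=\{b\}\}$, the map $\pi_{B-b+j}\circ s_B$ just renames the coordinate $b$ to $j$. So $B-b+j\in\mathcal B$ by (2).

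Consequently, if $b\in B\setminus B'$, any $j\in B'\cap D$ lies in $B'\setminus B$ and satisfies $B-b+j\in\mathcal B$. Thus $\mathcal B$ is the set of bases of a matroid $M$, and the sets $C(B,j)$ are its fundamental circuits. Every circuit is a fundamental circuit for some basis. Hence $M$ is loopfree and $Y\subseteq B(M)$ near $0$. Finally, $B(M)=\bigcup_Bs_B(\R^B)\subseteq Y$ near $0$.
\end{proof}

The absence of border points enters through the following lemma. A \emph{box} is a product of open intervals.

\begin{lemma}\label{box}
Let $S$ be closed, let $Q\subseteq\R^n$ be a box containing no border point of $S$, and let $v=\pm e_j$. If $(x+\R_{\geq0}v)\cap Q\subseteq S$ for all $x\in S\cap Q$, then $(x+\R v)\cap Q\subseteq S$ for all $x\in S\cap Q$.
\end{lemma}

\begin{proof}
Suppose $x\in S\cap Q$ and $x-sv\in Q\setminus S$ with $s>0$. Write points as $x+u+tv$ with $u_j=0$, and let $\abs{u}$ be the Euclidean norm. For small $\eta>0$, the cylinder $K=\{\abs{u}\le\eta,\ -s\le t\le0\}$ lies in $Q$ and its face $t=-s$ misses $S$. Let $p$ minimize
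$$\varphi=t+2s\abs{u}^2/\eta^2$$
on $S\cap K$. Then $\varphi(p)\le\varphi(x)=0$, so $\abs{u}<\eta$ at $p$. Also $t>-s$ at $p$. Hence points close to $p$ outside $K$ have $t>0$ and thus $\varphi>0$. So $p$ is a local minimum of $\varphi$ on $S$, and $d\varphi_p\geq0$ on $T_pS$. But $v\in T_pS$ by assumption and $d\varphi_p(v)=1$. This makes $p$ a border point in $Q$, a contradiction.
\end{proof}

\begin{prop}\label{local}
Let $S\subseteq\tpn{n}$ be closed and tropically convex with $0\in S$. If $S$ has no border points near $0$, then $S=B(M)$ near $0$ for a matroid $M$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may replace $S$ by its intersection with a tropical ball around $0$. Choose $\epsilon>0$ such that $Q=(-\epsilon,\epsilon)^n$ contains no border point.

\emph{Case 1: $te_j\in S$ for some $j$ and some $t>0$.} We may assume $2\epsilon\le t$. For $x\in S\cap Q$ and $x_j\le a<\epsilon$, the point $x\oplus((a-t)\odot te_j)\in S$ arises from $x$ by replacing $x_j$ with $a$. By Lemma \ref{box}, membership in $S$ does not depend on the $j$-th coordinate within $Q$. Choose $k\neq j$ and let $S'=\pi_{[n]-j}(S\cap\{x_j=x_k\})$. This set is closed and tropically convex, and $S\cap Q=(S'\times\R)\cap Q$. So $S'$ has no border points near $0$, and by induction $S'=B(M')$ near $0$. We obtain $M$ by adding $j$ to $M'$ as a coloop.

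\emph{Case 2: There are no such $j$ and $t$.} We show that every nonempty $I\subseteq[n]$ is free or bound. Since singletons are free, Proposition \ref{recognition} then applies with $r$ the largest size of a free set.

Fix $j$ and let $\pi=\pi_{[n]-j}$. By Lemma \ref{basic}(3), the tropically convex set $\pi(S)$ is closed and has a $1$-Lipschitz section $\tp$. In the present case $\tp(0)=0$. We have
$$\pi(T_{\tp(y)}S)=T_y\pi(S)\qquad\text{for all }y\in\pi(S).$$
Indeed, one inclusion is clear. For the other, if $t_k(y_k-y)$ converges, then $t_k(\tp(y_k)-\tp(y))$ is bounded and has a convergent subsequence. It follows that $\tp$ maps border points to border points. So $\pi(S)$ has none near $0$, and by induction $\pi(S)=B(M')$ near $0$. A dependent set of $M'$ is bound for $S$. An independent set lies in a basis $B$ of $M'$, and the map $\tp\circ s_B$ shows that it is free for $S$. As $j$ was arbitrary, this settles all $I\neq[n]$.

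Suppose $S$ has an interior point $x\in Q$. Choose a box $V\subseteq\pi(Q)$ around $\pi(x)$ with $V\times\{x_j\}\subseteq S$. By Lemma \ref{basic}(1), the intersection of $S$ with the box $V\times(x_j,\epsilon)$ consists of its points $(y,a)$ with $a\le\tp(y)_j$. It is nonempty, and $\tp(y)_j\le\norm{y}<\epsilon$ on $V$. This contradicts Lemma \ref{box} for $v=-e_j$. Hence the intersection of $S$ with a small tropical ball around $0$ has empty interior. By Lemma \ref{rank} it lies in a tropical hyperplane, so $[n]$ is bound.
\end{proof}

\begin{remark}
Border points cannot be replaced by boundary points in the sense of topological manifolds. The union of two of the three rays of a tropical line in $\tpn{3}$ is closed, tropically convex and homeomorphic to $\R$. Its vertex is a border point.
\end{remark}

\section{From local convexity to valuated matroids}\label{sec_global}

Let $X$ and $Z$ be as in Theorem \ref{main}(3), and put $X^\circ=X\setminus Z$. By Proposition \ref{local}, for each $x\in X^\circ$ there is a matroid $M_x$ with
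$$X=x+B(M_x)\quad\text{near }x.$$
Bergman fans are pure and $X^\circ$ is connected, so all $M_x$ have the same rank $r=d+1$. We will have to avoid the set
$$N=\bigcup_{\abs{B}=r}\pi_B^{-1}(\pi_B(Z))$$
of points that share at least $r$ coordinates with a point of $Z$.

\begin{lemma}\label{avoid}
If $P\subseteq\R^n$ is a finite union of triangles and segments, then $(P+v)\cap N=\emptyset$ for almost all $v\in\R^n$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$, so $d\geq3$. Fix $B$ and work in $\tpn{B}\cong\R^d$. The set $\pi_B(Z)$ can be covered by balls of radii $\epsilon_k\le1$ with $\sum\epsilon_k^{d-2}$ arbitrarily small. The $\epsilon$-neighborhood of $\pi_B(P)$ has volume $O(\epsilon^{d-2})$. So the difference set $\pi_B(Z)-\pi_B(P)$ is a null set. If $\pi_B(v)$ lies outside of it, then $P+v$ misses $\pi_B^{-1}(\pi_B(Z))$.
\end{proof}

The central step is the following.

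\begin{prop}\label{convex}
The set $X$ is tropically convex.
\end{prop}

We first deduce the equivalences in Theorem \ref{main} from it. The last sentence of that theorem is proved in Example \ref{sharp}.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{balanced} shows that (1) implies (2), and (2) implies (3) with $Z=\emptyset$. Assume (3). Then $\dim X=d$, and $X$ is tropically convex by Proposition \ref{convex}. We show that $X$ is the support of a tropical variety.

Call $x\in X^\circ$ \emph{regular} if $X$ agrees with an affine space near $x$. Regular points are dense in $X$. Fix such a point, and choose $B$ of size $r$ such that $\pi_B$ maps this affine space bijectively onto $\R^B$. We claim that $\pi_B(X)=\R^B$.

For every $y\in X$, the set $\Imax(y-x)$ meets $B$, because otherwise \eqref{step} would contradict the injectivity of $\pi_B$ near $x$. So the fibers of $\pi_B$ on $X$ are bounded above, and Lemma \ref{basic}(3) applies. Let $u\in\pi_B(X)$ and assume that $y=\tp(u)$ lies in $X^\circ$. For each cocircuit $D$ of $M_y$ we have $y+te_D\in X$ for small $t>0$, so $B$ meets $D$. Hence $B$ is a basis of $M_y$, and $u$ is an interior point of $\pi_B(X)$ by \eqref{section}. Thus $\pi_B(X)$ is a closed set with interior points whose topological boundary lies in $\pi_B(Z)$. If it were not all of $\R^B$, we could choose a segment in $\R^n$ whose projection joins its interior to its complement. All small translates of this segment would meet $N$, contrary to Lemma \ref{avoid}. This proves the claim.

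By Lemma \ref{rank}, for each $j\notin B$ we can fix a tropical hyperplane containing $\pi_{B+j}(X)$. By the claim, its support contains $j$. So over a dense open subset of $\R^B$, this hyperplane is the graph of a function $g_j(u)=\max_{b\in A_j}(u_b+a_{jb})$ with $\emptyset\neq A_j\subseteq B$. Let $\Gamma_B\subseteq\R^n$ be the graph of $(g_j)_{j\notin B}$. Then $X$ and $\Gamma_B$ coincide over a dense open subset of $\R^B$. As $X$ is closed, $\Gamma_B\subseteq X$. As $\pi_B$ is a local homeomorphism on $X$ at $x$, we also have $x\in\Gamma_B$.

There are only finitely many sets $B$. The union of the corresponding graphs $\Gamma_B$ is closed and contains all regular points, so it equals $X$. Hence $X$ is the support of a finite rational polyhedral complex of pure dimension $d$. Each cell of codimension one has a relative interior point outside $Z$, near which $X$ is a translated Bergman fan. So the constant weight one is balanced. Now Hampe's theorem \cite[Theorem 1.1]{Ham} gives (1).
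\end{proof}

To prove Proposition \ref{convex}, we build the projection $\rho_X$ from the projections onto the local models $x+B(M_x)$. A priori these only glue to a multivalued map. It can branch only over $N$, and a generic disc avoids $N$.

Let $W\subseteq X^\circ\times\R^n$ be the set of pairs $(x,q)$ such that $x\le q$ and every $y\in X$ near $x$ with $y\le q$ satisfies $y\le x$. Define $p\colon W\to\R^n$ by $p(x,q)=q$.

\begin{lemma}\label{lifting}
The space $W$ is connected and $p$ is a local homeomorphism. The first components of its local inverses are locally monotone. If $\gamma\colon[0,1]\to\R^n\setminus N$ is piecewise linear, then every preimage of $\gamma(0)$ is the starting point of a lift of $\gamma$ to $W$.
\end{lemma}

\begin{proof}
The set $W$ contains the connected set $\{(x,x);\ x\in X^\circ\}$. With $(x,q)$ it contains the segment from $(x,q)$ to $(x,x)$. So it is connected.

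Let $U\subseteq\R^n\setminus Z$ be open with $X\cap U=L\cap U$ for a translated Bergman fan $L$. By Lemma \ref{basic}(2),
\begin{equation}\label{chart}
W\cap(U\times\R^n)=\{(\rho_L(q),q);\ q\in\rho_L^{-1}(U)\}.
\end{equation}
So $p$ is a local homeomorphism, with local inverses given by the monotone $1$-Lipschitz maps $\rho_L$.

If $(x,q)\in W$, then $x$ and $q$ share at least $r$ coordinates. Otherwise $\{i;\ x_i=q_i\}$ would miss a cocircuit $D$ of $M_x$, and the points $x+te_D\le q$ for small $t>0$ would violate the definition of $W$.

It remains to extend a lift $(x(t),\gamma(t))$ from an interval $[0,t_0)$ to $t_0$. By \eqref{chart}, $x(t)$ is Lipschitz with the same constant as $\gamma$. It therefore converges to a point $x^*\in X$ as $t\to t_0$. This point shares at least $r$ coordinates with $\gamma(t_0)\notin N$, so $x^*\in X^\circ$. Applying \eqref{chart} to a neighborhood of $x^*$ gives $(x^*,\gamma(t_0))\in W$.
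\end{proof}

We use the monodromy theorem in the following form \cite[Theorem 4.10]{For}. Consider a local homeomorphism of Hausdorff spaces and a homotopy of paths with fixed endpoints in its target. If all these paths have lifts with a common starting point, then the lifts have a common endpoint.

\begin{proof}[Proof of Proposition \ref{convex}]
We first show that $p$ is injective. Let $p(w_0)=p(w_1)$. By Lemma \ref{lifting}, $w_0$ and $w_1$ are joined by a path whose image $\gamma$ is a piecewise linear loop. Cover this path by finitely many charts \eqref{chart}. This shows that for small $v$ the loop $\gamma+v$ has a lift whose endpoints $w_0(v),w_1(v)$ tend to $w_0,w_1$ as $v\to0$. The linear contraction of $\gamma$ to its base point sweeps out a finite union $P$ of triangles and segments. By Lemma \ref{avoid} there are arbitrarily small $v$ for which $P+v$ misses $N$. For these, all loops of the translated contraction have lifts starting at $w_0(v)$. The last loop is constant, so the monodromy theorem gives $w_1(v)=w_0(v)$. Hence $w_0=w_1$.

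So $p$ is a homeomorphism onto an open set $\Omega\supseteq X^\circ$. Write its inverse as $q\mapsto(\rho(q),q)$. The map $\rho\colon\Omega\to X^\circ$ is continuous and locally monotone, satisfies $\rho(q)\le q$, and is the identity on $X^\circ$.

Let $x,y\in X^\circ$ and $z=x\oplus y$. There are arbitrarily small $v$ such that $x+v,y+v\in\Omega$ and the segments $[x,z]+v$ and $[y,z]+v$ miss $N$. These segments lift to $W$, so they lie in $\Omega$. Since $x,y\le z$, the map $\rho$ is nondecreasing along them. Therefore
$$\rho(x+v)\oplus\rho(y+v)\le\rho(z+v)\le z+v.$$
Both outer terms tend to $z$ as $v\to0$. Since $X$ is closed, $z\in X$. By density, $x\oplus y\in X$ for all $x,y\in X$.
\end{proof}

\begin{ex}\label{sharp}
We show that codimension two is not enough. Split $E=[9]$ into three blocks $E_1,E_2,E_3$ of size three. Let $G$ be the graph whose vertices are the nine singletons and the three blocks. We join two singletons if they lie in the same block, and we join $\{a\}$ to $E_j$ if $a\notin E_j$. Then $G$ is connected, and the neighbors of any vertex $F$ partition $E\setminus F$. With $v_F=-e_F$, put
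$$X=\bigcup_{(F,F')}\bigl(\R_{\geq0}v_F+\R_{\geq0}v_{F\cup F'}\bigr)\subseteq\tpn{9},$$
where $(F,F')$ runs over the ordered pairs of adjacent vertices. These cones belong to the normal fan of the permutohedron, whose cones correspond to chains of subsets. The sets $F\cup F'$ have size two or four, and each of them determines its edge. So $X$ is the cone over the barycentric subdivision of $G$, and $X\setminus\{0\}$ is connected.

At a relative interior point of a maximal cone or of the ray through $v_{F\cup F'}$, the tangent cone is the plane spanned by $v_F$ and $v_{F'}$. This is the Bergman fan of the direct sum of the rank one matroids on $F$, $F'$ and $E\setminus(F\cup F')$. Along the ray through $v_F$, the tangent cone is $\R v_F+\bigcup_{F'}\R_{\geq0}v_{F'}$, where $F'$ runs over the neighbors of $F$. This is the Bergman fan of the direct sum of the rank one matroid on $F$ and the rank two matroid with parallel classes $F'$. So $X$ is balanced with weight one, has no border points, and is locally tropically convex away from $Z=\{0\}$.

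However, for $a\in E_1$ the point
$$(2v_{E_1})\oplus((-1)\odot v_{\{a\}})=v_{\{a\}}+v_{E_1}$$
lies in the relative interior of the cone of the chain $\{a\}\subsetneq E_1$, which is not a cone of $X$. So $X$ is not tropically convex. For $d>2$, take the products of the preimages of $X$ and $Z$ in $\R^9$ with $\R^{d-2}$. This adds coloops to the local matroids and turns $Z$ into a vector space of dimension $d-2$.
\end{ex}

\section{Tropical convex hulls and degree}\label{sec_hull}

We now turn to Theorem \ref{hull}. We treat the equality case, the upper bound and the examples in this order. The equality case again needs no weights, purity or rationality.

\begin{prop}\label{rigid}
Let $X\subseteq\tpn{n}$ be a nonempty finite union of polyhedra without border points. If $\dim\tconv X=\dim X$, then $X$ is a tropical linear space.
\end{prop}

\begin{proof}
Let $d=\dim X$, and let $X_d$ be the union of the $d$-dimensional polyhedra. Translate a given point of $X_d$ to $0$. Near $0$, the set $X$ agrees with the support $Y$ of a $d$-dimensional fan, and $Y$ has no border points. We check the assumptions of Proposition \ref{recognition} for $r=d+1$. Every set of size $d+2$ is bound by Lemma \ref{rank}.

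Let $\abs{B}=d+1$ and assume that $\pi_B(Y)$ has an interior point. At least one such $B$ exists. Let $P$ be the union of the images of those $d$-dimensional cones on which $\pi_B$ is injective. It suffices to show $P=\R^B$, for then $B$ is free. Otherwise, choose a generic point $u$ on a facet of the boundary of $P$. Near $u$, the set $P$ is a halfspace $\{\ell\geq0\}$ with $\ell(u)=0$, and $u$ is not in the image of a cone of dimension less than $d-1$. Write $u=\pi_B(y)$, with $y$ in one of the cones $\sigma$ defining $P$. Then $y$ lies in the relative interior of a facet $\tau$ of $\sigma$, and $\pi_B(\tau)$ spans $\ker\ell$. Each cone containing $\tau$ is mapped into $P$ or into $\ker\ell$. So $\ell\circ\pi_B$ is nonnegative on $T_yY$, and it does not vanish on $T_y\sigma$. This makes $y$ a border point, a contradiction.

Hence $X$ is a translated Bergman fan of dimension $d$ near each point of $X_d$. By Theorem \ref{main} with $Z=\emptyset$, a connected component $L$ of $X_d$ is a tropical linear space $B(M,w)$ of dimension $d$.

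Let $C=C(B,j)$ be a circuit of $M$, and let $H\subseteq\R^{B+j}$ be the corresponding hyperplane in the definition of $L$. By Lemma \ref{rank}, $\pi_{B+j}(X)$ lies in a tropical hyperplane $H'$. Both $H$ and $H'$ contain $\pi_{B+j}(L)$, and $\pi_B(L)=\R^B$. So both have $j$ in their support, and over generic points of $\R^B$ they are the graph of the same function $\max_b(u_b+a_b)$. This function determines its terms, so $H=H'$. Thus $X$ satisfies all conditions defining $L$, and $X=L$.
\end{proof}

\begin{remark}
Here polyhedrality cannot be omitted. The closed set $(-\infty,0]\cup\{1/k;\ k=1,2,\dots\}$ in $\R\cong\tpn{2}$ has dimension one and no border points.
\end{remark}

The next proof uses a tropical version of the initial complex of a projective variety, see \cite{KS} and \cite{Fin}.

\begin{prop}\label{upper}
Let $X$ be a tropical variety of dimension $d$ and degree $\delta$ whose support has $c$ connected components. Then $\dim\tconv\abs{X}\le d\delta+c-1$.
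\end{prop}

\begin{proof}
Let $m=\dim\tconv\abs{X}+1$. Choose $I$ of size $m$ and $q\in\R^I$ as in Lemma \ref{rank}(2). Extend $q$ to $\R^n$ by large entries and perturb it to be generic. For $x\in\abs{X}$ put $A(x)=\Imax(x-q)$. Each singleton in $I$ is of this form, and $A(y)\subseteq A(x)$ for $y$ near $x$. Let $\mathcal A$ be the family of inclusion-maximal sets $A(x)$.

Let $A\in\mathcal A$ have size $k+1$. Then $k\le d$. The set $Y=\{x\in\abs{X};\ A(x)=A\}$ is open in $\abs{X}\cap(q+\Lambda_k)$, and it is closed by the maximality of $A$. So it is the support of a tropical variety of dimension $d-k$. For $a\in A$, all forms $x_j-x_a$ are bounded above on $Y$. By Lemma \ref{balanced} they are constant on its maximal cells, so $k=d$. Thus each member of $\mathcal A$ has size $d+1$ and comes from a point of $\abs{X}\cap(q+\Lambda_d)$. In particular, $\abs{\mathcal A}\le\delta$.

View $\mathcal A$ as a hypergraph on $\bigcup\mathcal A\supseteq I$. The component containing $A(x)$ is a locally constant function of $x$, so there are at most $c$ components. A component with $f$ edges has at most $df+1$ vertices. Hence $m\le d\delta+c$.
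\end{proof}

For the examples we take $\delta$ linear spaces that point in independent directions, and we join them inside a hypersurface. Fix $d\geq1$, $\delta\geq2$ and a set $K\subseteq[\delta]\times[d]$. We use coordinates $x_0,\dots,x_{d+1}$ and $z_\kappa$ for $\kappa\in K$, and we normalize $x_0=0$. For $s\in[\delta]$ and $x=(x_1,\dots,x_{d+1})$ put
$$\ell_s(x)=\max_{1\le j\le d+1}(x_j+sj),\qquad h=\ell_1+\dots+\ell_\delta.$$
Let $V_s$ and $V$ be the tropical hypersurfaces of $\ell_s$ and $\max(0,h)$ in $\R^{d+1}$. They have degrees $1$ and $\delta$. The maximal cells of $V_s$ lie in hyperplanes $x_i-x_j=s(j-i)$, so $\dim(V_s\cap V_{s'})<d$ for $s\neq s'$. The cycle $V-\sum_sV_s$ is supported in $\{h\le0\}$, which is contained in the open negative orthant $O\subseteq\R^{d+1}$.

Let $L_s^K$ be the tropicalization, with respect to minus the valuation, of the linear space over the Puiseux series in $t$ given by
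$$\sum_{j=1}^{d+1}t^{-sj}\xi_j=0,\qquad
\zeta_{s',k}=\begin{cases}\xi_0+\xi_k,&s'=s,\\ \xi_0,&s'\neq s,\end{cases}\qquad(s',k)\in K.$$
Here $\xi_j$ and $\zeta_\kappa$ tropicalize to $x_j$ and $z_\kappa$. This is a tropical linear space of dimension $d$, and $L_s^\emptyset=V_s$. For $K'\subseteq K$ it projects onto $L_s^{K'}$. Its points satisfy
\begin{equation}\label{zs}
z_{s',k}=0\ \text{ for }s'\neq s,\qquad z_{s,k}\le\max(0,x_k)\ \text{ with equality if }x_k\neq0.
\end{equation}
Define the cycle
$$X_K=\sum_sL_s^K+\Bigl(V-\sum_sV_s\Bigr)\times\{0\}.$$
Over $O$ it equals $V\times\{0\}$ by \eqref{zs}, and over $\{h>0\}$ it equals $\sum_sL_s^K$. These two open sets cover $\R^{d+1}$, so $X_K$ is a tropical variety. The embedding $x\mapsto(x,0)$ only duplicates the coordinate $x_0$ and so preserves degrees. Hence $X_K$ has degree $\delta$.

\begin{lemma}\label{irreducible}
The tropical variety $X_K$ is irreducible.
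\end{lemma}

\begin{proof}
Let $\mathcal Z_K$ be the group of $d$-dimensional cycles supported in $\abs{X_K}$. Over a generic point of $V_1\cap\{h>0\}$, the variety $X_K$ has weight one. So it suffices to show that $\mathcal Z_K$ has rank one. We use induction on $\abs{K}$.

For $K=\emptyset$ we have $X_K=V$. Adding $a$ to all of $x_1,\dots,x_{d+1}$ increases $h$ by $\delta a$, so the domains of linearity of $h$ are invariant under this translation. The maximal cells of $V$ are the sets $\sigma\cap\{h=0\}$ for these domains $\sigma$, and the sets $\tau\cap\{h\geq0\}$ for the walls $\tau=\sigma\cap\sigma'$ between them. The cell $\tau\cap\{h=0\}$ lies in exactly the three maximal cells given by $\sigma$, $\sigma'$ and $\tau$. No two of them are parallel, so the weight of a cycle on one of them determines the other two. Since the domains are connected through walls, one weight determines all.

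Now let $K=K'\cup\{\kappa\}$ with $\kappa=(s,k)\notin K'$, and let $\pi$ forget $z_\kappa$. It maps $\abs{X_K}$ onto $\abs{X_{K'}}$. We claim that the fibers are single points outside a set of dimension less than $d$. This is clear over $O$, so consider $\{h>0\}$. By \eqref{zs}, a point of $L_i^{K'}\cap L_j^{K'}$ with $i\neq j$ lies in $(V_i\cap V_j)\times\{0\}$, which has dimension less than $d$. The fibers of $L_i^K\to L_i^{K'}$ are intervals by Lemma \ref{basic}(1). As $\dim L_i^K=d$, they are points outside a set of dimension less than $d$. This proves the claim.

It remains to show that $\pi_*\colon\mathcal Z_K\to\mathcal Z_{K'}$ is injective. Let $Y\neq0$ be in its kernel. By the claim, all maximal cells of $Y$ are parallel to $e_\kappa$. Consider the line in direction $e_\kappa$ through a generic point of $Y$. It meets no cell of codimension at least two, and no cell of codimension one parallel to $e_\kappa$. At any other cell $\tau$ of codimension one, the adjacent maximal cells lie in the affine span of $\tau+\R e_\kappa$. By balancing, there is one on each side of $\tau$. So the whole line lies in $\abs{Y}$. This is impossible, since $z_\kappa\le\max(0,x_k)$ on $\abs{X_K}$.
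\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
The lower bound is trivial, and it is attained if $\abs{X}$ is a tropical linear space. The converse follows from Lemma \ref{balanced} and Proposition \ref{rigid}. The upper bound is Proposition \ref{upper}. An irreducible variety is connected, and if it is supported on a tropical linear space, it has degree one. So for $\delta\geq2$ only the values $d+1,\dots,d\delta$ are possible.

Put $m(K)=\dim\tconv\abs{X_K}$. Then $m(\emptyset)\le d+1$. Adding an element to $K$ increases $m(K)$ by at most one, since the new hull lies in the product of the old one with $\R$. By Lemma \ref{irreducible}, it therefore suffices to show $m(K)\geq d\delta$ for $K=[\delta]\times[d]$.

The variety $X_K$ contains points with $z=0$. For $\kappa=(s,k)$, set $x_k=2$ and $x_j=-1$ for all other $j\in[d]$, and choose $x_{d+1}$ such that $x\in V_s$. Then $h(x)>0$, so by \eqref{zs} the point with these coordinates and $z=2e_\kappa$ lies in $\abs{X_K}$. Hence Lemma \ref{rank}(2) holds for the $d\delta+1$ coordinates $x_0$ and $z_\kappa$, with $q_0=0$ and $q_\kappa=1$. This gives $m(K)\geq d\delta$.
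\end{proof}

Together, the two theorems sharpen \cite[Corollary 5.7]{Ham}, where every star is required to be a multiple of a Bergman fan.

\begin{corollary}
Let $X$ be a tropical variety of dimension $d\geq1$ that is connected through codimension one. Assume that $\dim\tconv\abs{\Star_X(p)}=d$ for all $p\in\abs{X}$ outside the cells of codimension at least three. Then $\abs{X}$ is a tropical linear space.
\end{corollary}

\begin{proof}
By Theorem \ref{hull}, these stars are tropically convex. Apply Theorem \ref{main} with $Z$ the union of the cells of codimension at least three.
\end{proof}

\end{document}
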